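\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Tur\'an type inequalities for Tricomi functions]
{A short proof of the sharp Tur\'an type inequalities for Tricomi confluent hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp two-sided Tur\'an type inequalities of Baricz and Ismail for the Tricomi confluent hypergeometric function are derived from one integration by parts and the Cauchy--Schwarz inequality. The Stieltjes representation of Ismail and Kelker, on which the original proofs rest, is not needed. All the best constants are recovered, in some cases for a wider range of parameters. The companion result for parabolic cylinder functions is also proved, with a necessary correction for negative arguments.
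\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's inequality $P_n^2(x)-P_{n-1}(x)P_{n+1}(x)\geq0$ for Legendre polynomials on $[-1,1]$ (see \cite{szego,turan}) is the model for many estimates which compare the square of a special function with the product of its two neighbours. For the Tricomi function $\psi$ the basic result of this kind is due to Baricz and Ismail \cite[Theorem 2]{bi}: if $a>0>c$ and $x>0,$ then
\begin{equation}\label{main}
\frac1c\,\psi^2(a,c,x)<\psi^2(a,c,x)-\psi(a-1,c-1,x)\psi(a+1,c+1,x)<0.
\end{equation}
The upper bound persists for $c<1,$ and neither constant can be improved. Their Theorems 3 and 4 give the analogous bounds when only one parameter is shifted.

The proofs in \cite{bi} use a theorem of Ismail and Kelker \cite{kelker}, obtained by Stieltjes inversion in the cut plane, which writes $\psi(a+1,c+1,x)/\psi(a,c,x)$ as the Stieltjes transform of a positive density. The refinements and alternative proofs of Baricz, Ponnusamy and Singh \cite{bps} start from the same theorem. Simon \cite{simon} found related inequalities while studying the sign regularity of beta-gamma products. Ferreira and Simon \cite{fs} later gave a probabilistic treatment of Tur\'an inequalities for $\psi$ and for parabolic cylinder functions, which allows non-integer shifts.

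The purpose of this note is to show that \eqref{main} is a fact about four consecutive moments of a positive weight. These moments satisfy a three-term recurrence, and subtracting two instances of it turns the Cauchy--Schwarz inequality into the required reverse inequality. No complex analysis, differential equation, comparison of distributions or monotonicity of a quotient is involved.

In Section 2 we prove \eqref{main} and deduce Theorems 3 and 4 of \cite{bi} from it, with all the sharpness assertions. Section 3 deals with Theorem 1 of \cite{bi}, on parabolic cylinder functions. The independent results of \cite{bi} on Tur\'an determinants are not considered here. Theorem and remark numbers of \cite{bi} refer to its arXiv version.

\section{Tur\'an type inequalities for the Tricomi $\psi$ function}

Throughout this section $x>0$ and
$$b:=a-c+1.$$
The function $\psi(a,c,\cdot),$ also written $U(a,c,\cdot),$ is the solution of Kummer's equation for which $\psi(a,c,x)\sim x^{-a}$ as $x\to\infty$ \cite[13.2.6]{nist}. Recall its integral representation and Kummer's transformation \cite[13.4.4, 13.2.40]{nist}:
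\begin{gather}
\psi(a,c,x)=\frac1{\Gamma(a)}\int_0^\infty e^{-xt}t^{a-1}(1+t)^{c-a-1}\dt,\qquad a>0,\label{laplace}\\
\psi(a,c,x)=x^{1-c}\psi(b,2-c,x).\label{kummer}
\end{gather}
Let $b>0.$ Apply \eqref{laplace} to the right-hand side of \eqref{kummer} and put $s=xt.$ Since $b$ does not change when $a$ and $c$ are shifted together, we obtain for every integer $k$
\begin{equation}\label{moments}
m_k:=\psi(a+k,c+k,x)=\frac1{\Gamma(b)}\int_0^\infty (x+s)^{-a-k}s^{b-1}e^{-s}\ds>0.
\end{equation}

We consider the three Tur\'anians
\begin{align*}
\Delta_{a,c}(x)&:=\psi^2(a,c,x)-\psi(a-1,c-1,x)\psi(a+1,c+1,x),\\
\Delta_{a}(x)&:=\psi^2(a,c,x)-\psi(a-1,c,x)\psi(a+1,c,x),\\
\Delta_{c}(x)&:=\psi^2(a,c,x)-\psi(a,c-1,x)\psi(a,c+1,x).
\end{align*}
Because $\psi(a,c,x)\sim x^{-a},$ each of them, divided by $\psi^2(a,c,x),$ tends to $0$ as $x\to\infty.$ Hence the constant $0$ is best possible wherever it occurs as a bound in this section.

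The main result is the following form of \eqref{main}.

\begin{theorem}\label{th1}
If $a>0,$ $c<a+1$ and $x>0,$ then
\begin{equation}\label{key}
-\psi(a,c,x)\psi(a+1,c+1,x)<\Delta_{a,c}(x)<0.
\end{equation}
If in addition $c<0,$ then
\begin{equation}\label{turan1}
\frac1c\,\psi^2(a,c,x)<\frac1{c-x}\,\psi^2(a,c,x)<\Delta_{a,c}(x)<0,
\end{equation}
and the constants $1/c$ and $0$ are best possible.
\end{theorem}

\begin{proof}[\bf Proof]
Since $x+s$ is not constant in $s,$ the Cauchy--Schwarz inequality applied to \eqref{moments} gives
$$m_0^2<m_{-1}m_1,\qquad m_1^2<m_0m_2.$$
The first of these says that $\Delta_{a,c}(x)<0.$ Next, integrate the identity
$$\frac{\rm d}{{\rm d}s}\,\frac{s^be^{-s}}{(x+s)^{p}}
=\frac{s^{b-1}e^{-s}}{(x+s)^{p}}\left[(x+b-p)-(x+s)+\frac{px}{x+s}\right]$$
over $(0,\infty).$ The boundary terms vanish because $b>0,$ and the choices $p=a$ and $p=a+1$ yield
\begin{align}
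m_{-1}&=(x-c+1)m_0+axm_1,\label{rec1}\\
m_0&=(x-c)m_1+(a+1)xm_2.\label{rec2}
\end{align}
Multiply \eqref{rec1} by $m_1$ and \eqref{rec2} by $m_0,$ and subtract:
$$\Delta_{a,c}(x)=m_0^2-m_{-1}m_1=-m_0m_1+x\left[(a+1)m_0m_2-am_1^2\right]>-m_0m_1.$$
This proves \eqref{key}. If $c<0,$ then \eqref{rec2} gives $m_1<m_0/(x-c),$ and \eqref{turan1} follows.

Finally, let $c<0$ and $x\to0.$ By monotone convergence in \eqref{moments} we have $m_k\to\Gamma(1-c-k)/\Gamma(b)$ for $k=-1,0,1.$ Therefore
$$\frac{\Delta_{a,c}(x)}{m_0^2}\to1-\frac{\Gamma(2-c)\Gamma(-c)}{\Gamma^2(1-c)}=\frac1c,$$
so $1/c$ is best possible.
\end{proof}

\begin{remark}
Several ingredients have appeared before. The upper bound in \eqref{key} is obtained from the same integral, by H\"older's inequality, in \cite[Remark 7]{bi}. After the transformation \eqref{kummer}, the lower bound in \eqref{key} is the strict form of an inequality of Simon \cite{simon}, quoted in \cite[Section 2]{bps}. The estimate $m_1<-m_0/c$ is part of \cite[Theorem 4]{bps}, where it comes from a monotonicity argument. Feeding an inequality for consecutive ratios into a recurrence is a familiar device for Bessel and related functions; see Amos \cite{amos} and Segura \cite{segura}. What we add is that the single subtraction above gives the lower bound directly, and that the next two theorems then follow by algebra.
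\end{remark}

To shift one parameter at a time we use the contiguous relations \cite[13.3.9, 13.3.10]{nist}, valid for all real $a$ and $c,$
\begin{equation}\label{contig1}
\psi(a,c+1,x)=m_0+am_1,\qquad b\,\psi(a+1,c,x)=m_0-xm_1.
\end{equation}
With $(a-1,c-1)$ in place of $(a,c)$ they read
\begin{equation}\label{contig2}
\psi(a-1,c,x)=m_{-1}+(a-1)m_0,\qquad b\,\psi(a,c-1,x)=m_{-1}-xm_0.
\end{equation}

The next result contains \cite[Theorem 3]{bi}, where the upper bound is stated for $a>1>c$ and the lower bound for $a>0,$ $c<1.$

\begin{theorem}\label{th2}
If $a>0,$ $c<a+1$ and $x>0,$ then
$$0<\Delta_a(x)<\frac1{1+a-c}\,\psi^2(a,c,x).$$
The constant $0$ is best possible, and so is $1/(1+a-c)$ when $c<1.$
\end{theorem}

\begin{proof}[\bf Proof]
By \eqref{contig1}, \eqref{contig2} and then \eqref{rec1},
\begin{align*}
b\Delta_a(x)&=bm_0^2-\left[m_{-1}+(a-1)m_0\right](m_0-xm_1)\\
&=bm_0^2-m_0\left[(x+b-1)m_0+xm_1\right]+xm_{-1}m_1\\
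&=m_0^2-xm_0m_1-x\Delta_{a,c}(x).
\end{align*}
Thus \eqref{key} is equivalent to
$$1-\frac{xm_1}{m_0}<\frac{b\Delta_a(x)}{m_0^2}<1.$$
The left-hand side is positive by \eqref{moments}, since $x/(x+s)<1.$ If $c<1$ and $x\to0,$ then $m_0\to\Gamma(1-c)/\Gamma(b)$ and $xm_1\to0$ by dominated convergence, with majorant $s^{-c}e^{-s}$ in both cases. So the left-hand side tends to $1,$ which proves the sharpness.
\end{proof}

The last result of this section is \cite[Theorem 4]{bi}.

\begin{theorem}\label{th3}
Let $a,x>0.$ The function $c\mapsto\psi(a,c,x)$ is strictly logarithmically convex on $\mathbb R,$ so that $\Delta_c(x)<0$ for all real $c.$ Moreover,
\begin{align}
\Delta_c(x)&>\frac{a}{c(1+a-c)}\,\psi^2(a,c,x)&&\text{if } c<0,\label{turan3}\\
\Delta_c(x)&>\frac1{2-c}\,\psi^2(a,c,x)&&\text{if } 2<c<a+1.\label{turan4}
\end{align}
All three constants are best possible.
\end{theorem}

\begin{proof}[\bf Proof]
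In \eqref{laplace} the parameter $c$ enters only through the factor $(1+t)^c,$ so H\"older's inequality gives the logarithmic convexity. It is strict because $1+t$ is not constant.

Let $c<0.$ By \eqref{contig1}, \eqref{contig2} and then \eqref{rec1},
\begin{align*}
b\Delta_c(x)&=bm_0^2-(m_{-1}-xm_0)(m_0+am_1)\\
&=bm_0^2-(1-c)m_0^2-am_{-1}m_1=a\Delta_{a,c}(x).
\end{align*}
Hence \eqref{turan3} and its sharpness follow from Theorem \ref{th1}.

Let $2<c<a+1,$ and put $a'=b$ and $c'=2-c,$ so that $a'>0>c'.$ By \eqref{kummer} we have $\psi(a,c-k,x)=x^{1-c+k}\psi(a'+k,c'+k,x)$ for $k=-1,0,1.$ Consequently
$$\frac{\Delta_c(x)}{\psi^2(a,c,x)}=\frac{\Delta_{a',c'}(x)}{\psi^2(a',c',x)},$$
and \eqref{turan4}, with its sharpness, is Theorem \ref{th1} for $(a',c').$
\end{proof}

\begin{remark}
The first and last steps of this proof are as in \cite{bi}, and the two identities linking the Tur\'anians are implicit there. The Ismail--Kelker representation gives more than the theorems assert, for instance the complete monotonicity of $-\Delta_{a,c}(x)/\psi^2(a,c,x)$ for $a>0,$ $c<1,$ and the further bounds of \cite{bps}. We do not claim these.
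\end{remark}

\section{Tur\'an type inequalities for parabolic cylinder functions}

Let $D_\nu$ be the parabolic cylinder function, and put
$$T_a(x):=D_{-a}^2(x)-D_{-a-1}(x)D_{-a+1}(x).$$
We need the following facts \cite[12.8.2, 12.8.3, 12.9.1, 12.2.6]{nist}:
\begin{equation}\label{drec}
D_\nu'(x)=-\frac x2D_\nu(x)+\nu D_{\nu-1}(x)=\frac x2D_\nu(x)-D_{\nu+1}(x),
\end{equation}
$$D_\nu(x)\sim x^\nu e^{-x^2/4}\quad(x\to\infty),\qquad
D_\nu(0)=\frac{2^{\nu/2}\sqrt\pi}{\Gamma\left(\frac{1-\nu}2\right)}.$$
Also, $D_{-a}$ is positive on $\mathbb R$ for $a\geq0,$ since $D_0(x)=e^{-x^2/4}$ and \cite[12.5.1]{nist}
$$D_{-a}(x)=\frac{e^{-x^2/4}}{\Gamma(a)}\int_0^\infty t^{a-1}e^{-t^2/2-xt}\dt,\qquad a>0.$$

Theorem 1 of \cite{bi} states that $0<T_a(x)\leq\mu_a$ for $a>0$ and all real $x,$ where
$$\mu_a:=T_a(0)=\frac{\pi}{2^a}\left[\frac1{\Gamma^2\left(\frac{a+1}2\right)}-\frac1{\Gamma\left(\frac a2\right)\Gamma\left(\frac a2+1\right)}\right],$$
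and that the lower bound is sharp as $|x|\to\infty.$ The lower bound, for which see also \cite{segura}, is correct. However, the upper bound fails for every $x<0,$ and the sharpness fails as $x\to-\infty.$ The correct statement is as follows.

\begin{theorem}\label{th4}
If $a\geq0,$ then $T_a$ is positive and strictly decreasing on $\mathbb R,$ and $T_a(x)\to0$ as $x\to\infty.$ In particular, for $a>0$ we have $0<T_a(x)\leq\mu_a$ if $x\geq0,$ with equality only at $x=0,$ while $T_a(x)>\mu_a$ if $x<0.$
\end{theorem}

\begin{proof}[\bf Proof]
Write $u=D_{-a+1},$ $v=D_{-a}$ and $w=D_{-a-1}.$ From \eqref{drec},
$$u'=-\frac x2u+(1-a)v,\qquad 2v'=-aw-u,\qquad w'=\frac x2w-v.$$
Hence $T_a'=2vv'-u'w-uw'=-vw<0$ on $\mathbb R.$ The asymptotic formula for $D_\nu$ shows that $T_a(x)\to0$ as $x\to\infty,$ and all the assertions follow.
\end{proof}

\begin{remark}
The formula $T_a'=-D_{-a}D_{-a-1}$ already occurs in \cite{bi}. Its sign is determined there from a Stieltjes representation of $D_{-a-1}(x)/D_{-a}(x)$ which holds for $x>0$ but is applied for $x<0$ as well. That representation is unnecessary, because both factors are positive.
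\end{remark}

\end{document}
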